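# Simple Bruhat interval polytopes: a degree bound and a sharper cube theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Masuda and Park proved that a Bruhat interval polytope of type A is a cube if and only if it is toric and its interval is Boolean, and that these cubes are the only simple toric ones. We remove the toric hypothesis and characterize all simple Bruhat interval polytopes, for every finite Weyl group. This follows from a sharp bound on vertex degrees. It proves their conjecture that simplicity is decided at the two extreme vertices. We also prove the corresponding statement for smoothness of generic torus orbit closures, and show that a single rank number of the interval detects cubes.

## 1. Introduction

Let $G$ be a simply connected complex semisimple group, with opposite Borel subgroups $B,B^-$ and maximal torus $T=B\cap B^-$. Write $W$ for the Weyl group, $\Phi\supset\Phi^+$ for the roots and positive roots, and $\Lambda$ for the weight lattice. Fix a regular dominant $\nu\in\Lambda$. For $v<w$ in Bruhat order, the *Richardson variety* and the *Bruhat interval polytope* are
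$$X=X_{v,w}=\overline{B^-vB/B}\cap\overline{BwB/B},\qquad \Delta=\Delta_{v,w}=\operatorname{conv}\{z\nu: v\le z\le w\}.$$
We identify $z$ with the vertex $z\nu$ and write $\deg z$ for the number of edges at it. In type A with $\nu=\rho$, the polytope $\Delta$ is affinely isomorphic to the polytope $Q_{v^{-1},w^{-1}}$ of [LMP1].

We use the following notation.

- $n=\dim\Delta$ and $\ell=\ell(w)-\ell(v)$. The polytope is *toric* if $n=\ell$.
- $r_k$ is the number of $z\in[v,w]$ of rank $\operatorname{rk}z:=\ell(z)-\ell(v)=k$.
- $a=r_1$ and $c=r_{\ell-1}$ are the numbers of atoms and coatoms.
- $-d$ is the coefficient of $q^{\ell-1}$ in the Kazhdan–Lusztig $R$-polynomial $R_{v,w}(q)$.

"Cube" always means combinatorial cube.

### Previous results

In type A, Lee, Masuda and Park [LMP1, Theorem 1.3 and Proposition 1.2] proved that $\Delta$ is a cube if and only if it is toric and $[v,w]$ is Boolean, and that a toric $\Delta$ is simple only if it is a cube. They conjectured that an arbitrary $\Delta$ is simple as soon as it is simple at $v$ and $w$ ([LMP1, Conjecture 4.8], [LMP2, Conjecture 5.4]). This was checked by computer through $S_6$.

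Gaetz [Ga, Theorem B] proved the case $v=e$ in type A, by showing that vertex degrees weakly increase along upward edges. He left open the extension to polytopes that are simple at $v$. He also asked for a geometric explanation of the resulting link with factorial Schubert varieties.

Later work extends the toric theory. Gorsky, Kim and Sherman-Bennett [GKS] in type A, and Bossinger, Gorsky and Simental [BGS] in all finite types, classified the Richardson varieties that are toric for some torus, possibly larger than $T$. They are those for which $[v,w]$ is a lattice, or equivalently $d=\ell$. For such intervals, Gao and Gui [GG] showed that $X$ is rationally smooth exactly when $[v,w]$ is Boolean, and that the moment polytope is then a cube.

### New results

None of the following theorems has a toric or lattice hypothesis.

**Theorem 1.** *We have $\deg v=a$ and $\deg w=c$, and for every $u\in[v,w]$,*
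$$\deg u\ \le\ \operatorname{rank}\operatorname{Cl}(X)=a+c-d\ \le\ a+c-n .$$
*In particular,*
$$\deg u-n\le(\deg v-n)+(\deg w-n).\tag{1}$$
*The following are equivalent:*

1. *$\Delta$ is simple;*
2. *$\Delta$ is simple at $v$ and at $w$;*
3. *$a=c=n$;*
4. *the restriction $\operatorname{Pic}(G/B)_{\mathbb Q}\to\operatorname{Cl}(X)_{\mathbb Q}$ is surjective.*

*Moreover, $\Delta_{v,w}$ is simple if and only if $\Delta_{v^{-1},w^{-1}}$ is simple.*

Inequality (1) is sharp for all values of the two terms on its right. Indeed, $[1234,3412]$ has $(n,a,c)=(3,3,4)$, and $[2143,4321]$ has $(n,a,c)=(3,4,3)$. The product of $j$ copies of the first and $i$ copies of the second has $a=n+i$, $c=n+j$, and a vertex of degree $n+i+j$.

The next theorem replaces "toric and Boolean" by one numerical equality. For $n\le2$ the polytope is a segment or a $2\ell$-gon, so the case of interest is $n\ge3$.

**Theorem 2.** *We have $r_k\ge\binom nk$ for $0\le k\le n$. If $n\ge3$, the following are equivalent:*

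1. *$\Delta$ is a cube;*
2. *$r_k=\binom nk$ for at least one $k$ with $1<k<n$;*
3. *$\Delta$ is toric and $[v,w]$ is Boolean.*

A $T$-orbit closure $Y\subseteq X$ is *generic* if it contains all $T$-fixed points of $X$. In type A, $Y$ is smooth exactly when $\Delta$ is simple. In general smoothness is a stronger condition.

**Theorem 3.** *A generic orbit closure $Y\subseteq X_{v,w}$ is smooth if and only if it is smooth at $vB$ and at $wB$.*

Finally, let $H$ be any torus acting on $X$ such that $T$ acts through a homomorphism $T\to H$. Let $\Delta_H$ be its moment polytope, defined in Section 2. For simple $G$, [BGS, Theorem 1.7] provides such an $H$ of dimension $d$ acting faithfully, so that $\dim\Delta_H=d$.

**Theorem 4.** *Every vertex of $\Delta_H$ has degree at most $a+c-d$. If $\dim\Delta_H=d$, then*
$$\Delta_H\text{ is simple}\iff a=c=d\iff X\text{ is }\mathbb Q\text{-factorial}.$$

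Thus the polytope of [BGS] is simple for every smooth Richardson variety. If $v=e$, then $a=n$, and Theorem 1 gives $n\le d\le a$. So we may take $H=T$: the polytope $\Delta_{e,w}$ is simple exactly when the Schubert variety is $\mathbb Q$-factorial. The proof gives a geometric explanation of the kind Gaetz asked for.

The main idea is that each edge at $u$ produces a prime divisor outside the affine chart centred at $uB$. The vanishing orders of Plücker coordinates along that divisor determine the edge. Distinct edges therefore give distinct divisors, and these are independent in the class group.

## 2. Edges give divisors

In this section $Z\subseteq G/B$ is any normal, irreducible, closed, $T$-stable subvariety. A torus $H$ acts on $Z$, and $T$ acts through a homomorphism $T\to H$. Only Theorem 4 needs $H\ne T$. A function $f$ has *weight* $\chi$ if $f(hx)=\chi(h)f(x)$. Put $S=\{z\in W:zB\in Z\}$.

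**Charts.** The open sets $O_z=zB^-B/B$ cover $G/B$. Each is an affine space with coordinates $x_\delta$, $\delta\in\Phi^+$, of $T$-weights $-z\delta$. Choose a cocharacter $\eta_z$ of $T$ that is positive on these weights. Then
$$O_z=\{x:\lim_{t\to0}\eta_z(t)x=zB\}.$$
Put $U_z=Z\cap O_z$. This description has three consequences.

- $U_z\neq\emptyset$ if and only if $z\in S$.
- For $z\in S$, the domain $\mathcal O(U_z)$ is nonnegatively graded with degree zero part $\mathbb C$. Hence its units are constant.
- $U_z$ is $H$-stable. Indeed, $H$ commutes with $T$ and, being connected, fixes the finite set $Z^T$ pointwise.

**Plücker coordinates.** Let $L_\lambda$ be the line bundle on $G/B$ attached to $\lambda\in\Lambda$, with $L_\nu$ ample. For a fundamental weight $\omega_i$, let $p_z^{\omega_i}\in H^0(G/B,L_{\omega_i})$ be the Plücker coordinate of extremal weight $z\omega_i$. For $\lambda=\sum\lambda_i\omega_i$, put
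$$p_z^\lambda=\prod_i(p_z^{\omega_i})^{\lambda_i}.$$
This rational section of $L_\lambda$ is regular and nowhere zero on $O_z$. It is a global section if $\lambda$ is dominant, and $O_z=\{p_z^\nu\ne0\}$.

For $u,z\in S$, the ratio $p_z^\lambda/p_u^\lambda$ is a nonzero rational function on $Z$ of $T$-weight $z\lambda-u\lambda$. Its divisor lies outside $U_u\cap U_z$, so it is invariant under the connected group $H$. As $Z$ is normal and projective, the ratio is an $H$-eigenfunction.

Choose characters $\mu(z)$ of $H$, for $z\in S$, such that $p_z^\nu/p_u^\nu$ has weight $\mu(z)-\mu(u)$. The *moment polytope* is $\Delta_H=\operatorname{conv}\mu(S)$, defined up to translation. Up to translation, restriction to $T$ sends $\mu(z)$ to $z\nu$. The points $z\nu$ are distinct and lie on a sphere, so the $\mu(z)$ are distinct vertices of $\Delta_H$. For $Z=X$ and $H=T$ we recover $\Delta$.

Let $C_u$ be the pointed cone generated by the vectors $\mu(z)-\mu(u)$. Its extreme rays correspond to the edges at $u$. The following lemma is standard.

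**Lemma 2.1.** *The $H$-weights of $\mathcal O(U_u)$ generate the cone $C_u$.*

*Proof.* The functions $p_z^\nu/p_u^\nu$ are regular on $U_u$, which gives one inclusion.

For the other, let $\eta$ be a cocharacter of $H$ with $\langle\eta,\mu(z)-\mu(u)\rangle>0$ for all $z\ne u$. Let $x\in U_u$. The limit $\lim_{t\to0}\eta(t)x$ lies in some $U_z$, and then $x\in U_z$. The function $p_u^\nu/p_z^\nu$ is regular on $U_z$ and nonzero at $x$. It has a finite limit along $\eta(t)x$, so $\langle\eta,\mu(u)-\mu(z)\rangle\ge0$. Thus $z=u$.

So the limit exists in $U_u$ for every $x\in U_u$. It follows that $\eta$ is nonnegative on all weights of $\mathcal O(U_u)$. Positive multiples of such $\eta$ are dense in the dual cone of $C_u$, so all these weights lie in $C_u$. ∎

**Lemma 2.2.** *Let $u,u'$ be adjacent vertices of $\Delta_H$, and let $\tau$ be the ray spanned by $\mu(u')-\mu(u)$. Then $u'=us_\delta$ for some $\delta\in\Phi^+$. There is a function $f=f_{u,u'}\in\mathcal O(U_u)$ of $T$-weight $-u\delta$ such that:*

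(a) *the sum of the weight spaces of $\mathcal O(U_u)$ with weights in $\tau$ is $\mathbb C[f]$;*

(b) *for every $\lambda\in\Lambda$, the function $p_{u'}^\lambda/p_u^\lambda$ on $Z$ is a nonzero scalar multiple of $f^{\langle\lambda,\delta^\vee\rangle}$.*

*Proof.* Let $A_\tau$ be the sum in (a). Since $\tau$ is a face of $C_u$, Lemma 2.1 shows that the projection $\pi:\mathcal O(U_u)\to A_\tau$ along the other weight spaces is a ring homomorphism. It is $T$-equivariant, and the elements $\pi(x_\delta)$ generate $A_\tau$.

All $T$-weights of $A_\tau$ lie on the ray spanned by $u'\nu-u\nu$. This ray contains at most one root, so at most one $\pi(x_\delta)$ is nonzero. Exactly one is nonzero, because $A_\tau$ contains the nonconstant function $p_{u'}^\nu/p_u^\nu$. Call it $f$. This proves (a).

The vector $u'\nu-u\nu$ is a nonzero multiple of $u\delta$, and $u'\nu$ and $u\nu$ have the same length. Hence $u'\nu=s_{u\delta}u\nu$. Since $\nu$ is regular, $u'=us_\delta$.

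Write $\nu=\sum\nu_i\omega_i$, where all $\nu_i>0$. Then
$$p_{u'}^\nu/p_u^\nu=\prod_i\bigl(p_{u'}^{\omega_i}/p_u^{\omega_i}\bigr)^{\nu_i}.$$
Each ratio on the right is an eigenfunction in $\mathcal O(U_u)$, so its weight lies in $C_u$. The product has weight in the face $\tau$, so each ratio lies in $A_\tau=\mathbb C[f]$. The $i$-th ratio has $T$-weight $-\langle\omega_i,\delta^\vee\rangle u\delta$. It is therefore a nonzero multiple of $f^{\langle\omega_i,\delta^\vee\rangle}$. Taking products gives (b). ∎

**Proposition 2.3.** *Let $u\in S$ have neighbours $u_i=us_{\delta_i}$, $1\le i\le m$, in $\Delta_H$. Let $N_u$ be the number of prime divisors of $Z$ contained in $Z\setminus U_u$.*

(a) *These divisors give an exact sequence*
$$0\to\mathbb Z^{N_u}\to\operatorname{Cl}(Z)\to\operatorname{Cl}(U_u)\to0.$$

(b) *We have $m\le N_u$.*

(c) *If the map $\Lambda\to\operatorname{Cl}(Z)$, $\lambda\mapsto[L_\lambda|_Z]$, is surjective, then $\delta_1^\vee,\dots,\delta_m^\vee$ are part of a basis of the coroot lattice.*

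*Proof.* (a) Only injectivity needs proof. A rational function whose divisor is supported outside $U_u$ is a unit on the normal variety $U_u$. It is therefore constant.

(b) The nonzero function $g_i=f_{u_i,u}$ is regular on $U_{u_i}$. It vanishes at $u_iB$, because its $T$-weight is nonzero. Choose an irreducible component of its zero set, and let $D_i$ be the closure of that component in $Z$. Then $D_i$ is a prime divisor, and $e_i=\operatorname{ord}_{D_i}g_i$ is a positive integer.

The section $p_{u_i}^\lambda$ trivializes $L_\lambda$ on $U_{u_i}$. Hence Lemma 2.2(b), applied at $u_i$, gives
$$\operatorname{ord}_{D_i}(p_u^\lambda)=e_i\langle\lambda,\delta_i^\vee\rangle\qquad\text{for all }\lambda\in\Lambda.\tag{2}$$
Taking $\lambda=\nu$ shows that $D_i\subseteq Z\setminus U_u$. If $D_i=D_j$, then (2) gives $e_i\delta_i^\vee=e_j\delta_j^\vee$. Distinct positive coroots are not proportional, so $i=j$.

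(c) Fix $i$, and choose $\lambda$ with $\operatorname{div}(p_u^\lambda)$ linearly equivalent to $D_i$. Both divisors are supported outside $U_u$, so they are equal by (a). By (2), $\langle\lambda,\delta_j^\vee\rangle$ is $1$ for $j=i$ and $0$ otherwise. Thus the map $\Lambda\to\mathbb Z^m$ given by the $\delta_j^\vee$ is surjective. Since $\Lambda$ is dual to the coroot lattice, the claim follows. ∎

## 3. Proofs of Theorems 1 and 4

We apply Section 2 to $Z=X$. This variety is irreducible and normal of dimension $\ell$, and its fixed points are indexed by $S=[v,w]$; see [BL]. We have
$$X\setminus U_v=\bigcup_{x\text{ atom}}X_{x,w},\qquad X\setminus U_w=\bigcup_{y\text{ coatom}}X_{v,y}.$$
Call these $a+c$ prime divisors the *boundary divisors*. Thus $N_v=a$ and $N_w=c$. The complement of the boundary is the open Richardson variety
$$X^\circ=U_v\cap U_w=B^-vB/B\cap BwB/B.$$

Chevalley's formula [Ch] gives, on $X$,
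$$\operatorname{div}p_v^\lambda=\sum_{x=vs_\delta\text{ atom}}\langle\lambda,\delta^\vee\rangle X_{x,w},\qquad
\operatorname{div}p_w^\lambda=\sum_{y=ws_\delta\text{ coatom}}\langle\lambda,\delta^\vee\rangle X_{v,y}.\tag{3}$$
The formula is usually stated on Schubert varieties. The multiplicities are unchanged on $X$, because Schubert cells meet opposite Schubert cells transversally.

**Lemma 3.1.** *In $\Delta_H$, the neighbours of $v$ are exactly the atoms, and the neighbours of $w$ are exactly the coatoms.*

*Proof.* The function $h(z)=-\langle z\nu,\rho^\vee\rangle$ extends to an affine function on $\Delta_H$, and it is strictly increasing in Bruhat order. By Lemma 2.2, adjacent vertices differ by a reflection, so they are comparable.

A coatom $y$ does not maximize $h$, so it has a neighbour with larger $h$. That neighbour lies above $y$ and must be $w$. Thus all $c$ coatoms are neighbours of $w$. There are no others, since $\deg w\le N_w=c$ by Proposition 2.3(b). The argument for $v$ is symmetric. ∎

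**Lemma 3.2.** *The boundary divisors generate $\operatorname{Cl}(X)$, which has rank $a+c-d$. The image of $\Lambda\to\operatorname{Cl}(X)$ has rank $n$, and $d\ge n$.*

*Proof.* It is known that $\operatorname{Cl}(X^\circ)=0$; see [CGGLSS]. We recall a short proof. Let $N,N^-$ be the unipotent radicals of $B,B^-$. By [KL, Lemma A.4], the action map
$$(N\cap vN^-v^{-1})\times B^-vB/B\longrightarrow O_v$$
is an isomorphism. Since $BwB/B$ is $N$-stable, it restricts to an isomorphism
$$\mathbb A^{\ell(v)}\times X^\circ\cong O_v\cap BwB/B.$$
The right side is open in an affine space, so $\operatorname{Cl}(X^\circ)=0$.

Put $K=\mathcal O(X^\circ)^\times/\mathbb C^\times$. We obtain an exact sequence
$$0\to K\to\mathbb Z^{a+c}\to\operatorname{Cl}(X)\to0.$$

Next we compute the rank of $K$. Deodhar [De] partitions $X^\circ$ into locally closed pieces isomorphic to $\mathbb C^j\times(\mathbb C^\times)^{\ell-2j}$. Exactly one piece has $j=0$, and it is open. The polynomial $R_{v,w}(q)$ is the sum of $q^j(q-1)^{\ell-2j}$ over the pieces. If $b$ pieces have $j=1$, it follows that $d=\ell-b$. The complement of the open torus contains exactly $b$ prime divisors of $X^\circ$. Hence
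$$0\to K\to\mathbb Z^\ell\to\mathbb Z^b\to\operatorname{Cl}(X^\circ)=0$$
is exact. So $K$ has rank $d$, and $\operatorname{Cl}(X)$ has rank $a+c-d$.

By Lemma 3.1 with $H=T$, the vectors $-w\delta$, for coatoms $ws_\delta$, are the edge directions of $\Delta$ at $w$. They span a space of dimension $n$. By (3), the homomorphism $\lambda\mapsto\operatorname{div}p_w^\lambda$ therefore has rank $n$. The coatom divisors are independent in $\operatorname{Cl}(X)$ by Proposition 2.3(a), so the image of $\Lambda$ there has rank $n$.

Finally, $p_w^\lambda/p_v^\lambda$ is a unit on $X^\circ$, and the coatom part of its divisor is $\operatorname{div}p_w^\lambda$. Hence $d=\operatorname{rank}K\ge n$. ∎

Proposition 2.3 and Lemma 3.2 give, for every vertex $u$ of $\Delta_H$,
$$\dim\Delta_H\ \le\ \deg u\ \le\ N_u\ =\ a+c-d-\operatorname{rank}\operatorname{Cl}(U_u).\tag{4}$$

**Proof of Theorem 1.** The degree statements follow from (4) with $H=T$, together with Lemmas 3.1 and 3.2. They give the equivalence of conditions 1, 2 and 3.

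By Lemma 3.2, condition 4 is equivalent to $a+c-d\le n$. This inequality follows from condition 3, because $d\ge n$. It implies condition 1 by (4).

Inversion preserves $a$ and $c$. It sends an atom $vs_\delta$ to the atom $v^{-1}s_{v\delta}$ of $[v^{-1},w^{-1}]$. Since $n$ is the dimension of the span of these roots $\delta$, inversion also preserves $n$. So it preserves condition 3. ∎

**Proof of Theorem 4.** The degree bound is (4). Suppose that $\dim\Delta_H=d$.

If $\Delta_H$ is simple, then $a=c=d$ by Lemma 3.1. If $a=c=d$, then (4) shows that $\deg u=d$ and that $\operatorname{Cl}(U_u)$ is torsion, for every $u$. Thus $\Delta_H$ is simple and $X$ is $\mathbb Q$-factorial.

Suppose finally that $X$ is $\mathbb Q$-factorial. The class group of a positively graded normal $\mathbb C$-algebra of finite type equals that of its localization at the homogeneous maximal ideal [Fo, Corollary 10.3]. So $\operatorname{Cl}(U_v)$ and $\operatorname{Cl}(U_w)$ are torsion. Since $N_v=a$ and $N_w=c$, the equality in (4) gives $c=d$ and $a=d$. ∎

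## 4. Proof of Theorem 3

Smoothness of $Y$ is a condition on roots, whereas Proposition 2.3(c) controls coroots. We will therefore apply that proposition to a dual group.

**Step 1: the local criterion.** Write $Y=\overline{Tx}$. Since $Y$ is generic, $x\in U_z$ for every $z\in[v,w]$. Let $M\subseteq\Lambda$ be the lattice of characters that are trivial on the stabilizer of $x$. Let
$$E_u=\{-u\delta:\ \delta\in\Phi^+,\ us_\delta\text{ is adjacent to }u\text{ in }\Delta\}$$
be the set of roots pointing along the edges at $u$.

We have $Y\cap O_u=\operatorname{Spec}\mathbb C[\Gamma_u]$, where $\Gamma_u$ is the monoid of weights of those eigenfunctions in $\mathcal O(U_u)$ that are nonzero at $x$. This monoid generates the group $M$. Lemma 2.2(b) gives $f_{u,u'}(x)\ne0$ for each neighbour $u'$. Hence
$$E_u\subseteq\Gamma_u\subseteq C_u\cap M.$$
By Lemma 2.2(a), the elements of $E_u$ are the smallest nonzero elements of $\Gamma_u$ on the extreme rays of $C_u$.

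The cotangent space of $Y$ at $uB$ has a basis indexed by the indecomposable elements of $\Gamma_u$. If $Y$ is smooth at $uB$, these elements form a basis of $M$, and this basis must be $E_u$. Conversely, if $E_u$ is a basis of $M$, the displayed inclusions show that it generates $\Gamma_u$. Then $Y\cap O_u$ is an affine space.

It therefore suffices to assume that $E_v$ and $E_w$ are bases of $M$, and to prove that every $E_u$ is a basis of $M$.

**Step 2: passage to a reflection subgroup.** This step is a case of Dyer's description of Bruhat graphs of cosets [Dy].

The set $\Psi=\Phi\cap M$ is a root system in $V=M\otimes\mathbb R$, and it contains every $E_u$. Its root lattice is $M$, since $E_v$ is a basis. Give it the positive system $\Psi^+=\Psi\cap\Phi^+$, and let $W'\subseteq W$ be its Weyl group. The graph of $\Delta$ is connected, so $[v,w]\subseteq W'v$.

Choose $m\in W'v$ such that $m\nu$ is dominant for $\Psi^+$. For $z\in W'$ and $\beta\in\Psi^+$,
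$$s_\beta zm>zm\text{ in }W\iff\langle zm\nu,\beta^\vee\rangle>0\iff s_\beta z>z\text{ in }W'.$$
Every reflection of $W$ lying in $W'$ has the form $s_\beta$ with $\beta\in\Psi^+$. So $z\mapsto zm$ identifies the directed Bruhat graph of $W'$ with the one induced on $W'm$.

The interval $[v,w]$ is the union of the directed paths from $v$ to $w$, and these paths all stay in $W'm$. Therefore
$$[v,w]=[v',w']\,m,\qquad v'=vm^{-1},\quad w'=wm^{-1},$$
where $[v',w']$ is a Bruhat interval of $W'$.

**Step 3: the dual group.** Identify $V$ with its dual by a rational $W$-invariant inner product. Let $G'$ be the simply connected group with root system $\Psi^\vee$. Its Weyl group is $W'$, its coroot lattice is $M$, and its weight lattice is $\Lambda'=\operatorname{Hom}(M,\mathbb Z)$.

A positive multiple of the orthogonal projection of $m\nu$ to $V$ is a regular dominant weight of $G'$. Use this weight to form the polytope of the Richardson variety $X'=X_{v',w'}$ of $G'$. By Step 2, this polytope is $\Delta$ up to dilation and translation. Hence the coroots of $G'$ attached by Lemma 2.2 to the edges at $z\in[v',w']$ form the set $-z^{-1}E_{zm}$.

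For $z=v'$ and $z=w'$ these sets are bases of $M$. By Lemma 3.1 and (3), each boundary divisor of $X'$ is then equal to $\operatorname{div}p_{v'}^\lambda$ or $\operatorname{div}p_{w'}^\lambda$ for some $\lambda\in\Lambda'$. By Lemma 3.2, the map $\Lambda'\to\operatorname{Cl}(X')$ is surjective.

Proposition 2.3(c) now shows that each set $-z^{-1}E_{zm}$, and hence each $E_u$, is part of a basis of $M$. The edge directions at any vertex of $\Delta$ span $V$. So $E_u$ is a basis of $M$. ∎

**Example.** In type $B_2$, let $s$ and $t$ be the reflections in the long and short simple roots. The polytope of $[s,sts]$ is a quadrilateral. The set $E_s$ consists of two orthogonal short roots, and $E_{sts}$ consists of two orthogonal long roots. Thus $Y$ is smooth at $sB$ and singular at $stsB$. So Theorem 3 is not a restatement of Theorem 1, and it needs both endpoints even in the toric case.

## 5. Proof of Theorem 2

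We use three facts.

**(F1)** The vertex set of every nonempty face of $\Delta_{v,w}$ is a Bruhat interval ([TW], [CDM, §5]). In particular, every edge is a cover relation.

**(F2)** Every Bruhat interval of length two has exactly four elements [BB, Lemma 2.7.3]. Hence an interval of length greater than $k\ge1$ has at least two elements of rank $k$.

**(F3)** An $m$-polytope has at least $\binom{m+1}{i+1}$ faces of dimension $i$. Equality for some $0\le i<m$ forces it to be a simplex.

Fact (F3) is standard. The cases $i=0$ and $i=m-1$ are clear. For the others, count the $i$-faces in a facet and the $i$-faces through a vertex outside that facet, and use induction. In the case of equality the polytope is simple and simplicial of dimension at least three, so it is a simplex.

Call a face *based* if it contains $v$. By (F1), a based face $F$ has vertex set $[v,y_F]$ for some $y_F$. Put $\ell(F)=\operatorname{rk}y_F$. This number increases strictly under strict inclusion. So for based faces $F\subseteq F'$,
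$$0\le\ell(F)-\dim F\le\ell(F')-\dim F'.\tag{5}$$
In particular, the dimension of any Bruhat interval polytope is at most the length of its interval. A based face $F$ is toric when $\ell(F)=\dim F$. By (5), its based subfaces are then toric too.

**Step 1: the inequality.** Let $F(z)$ be the smallest based face containing $z$. We claim that every based $k$-face $F$ equals $F(z_F)$ for some element $z_F$ of rank $k$.

This is clear for $k=0$. For $k>0$, choose a based facet $F_0$ of $F$. By induction, $F_0=F(z_0)$ with $\operatorname{rk}z_0=k-1$. The vertex $z_0$ has a neighbour $z$ in $F$ outside $F_0$. The vertices of $F_0$ form a lower set of $[v,w]$, so $z$ covers $z_0$. The vertices of $F(z)$ also form a lower set, so $F(z)$ contains $z_0$. Hence $F_0\subsetneq F(z)\subseteq F$, which proves the claim.

Let $f_k$ be the number of based $k$-faces. The claim, and (F3) applied to the vertex figure at $v$, give
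$$r_k\ge f_k\ge\binom nk.$$

**Step 2: conditions 1 and 2 each imply the following statement.**

> $(\ast)$ The vertex $v$ is simple, and every based $2$-face is toric.

If $\Delta$ is a cube, every $2$-face has four vertices. Its interval has length two by (F2), so $(\ast)$ holds.

Suppose that $r_k=\binom nk$ with $1<k<n$. Then $f_k=\binom nk$, so $v$ is simple by (F3). Moreover, the elements $z_F$ of Step 1 exhaust the elements of rank $k$. If $F,F'$ are based $k$-faces and $z_{F'}\in F$, then $F'\subseteq F$, so $F'=F$. Thus each based $k$-face has only one element of rank $k$, and it is toric by (F2). Every based $2$-face lies in a based $k$-face, so $(\ast)$ holds.

**Step 3: $(\ast)$ implies condition 3.** Since $v$ is simple, each set $J$ of atoms spans a based face $F_J$ of dimension $|J|$, whose atoms are exactly the elements of $J$. Let $y_J$ be its top element.

Let $J(z)$ be the set of atoms below $z$. By Lemma 3.1, these are the neighbours of $v$ in $\Delta_{v,z}$. Hence $z\in F_{J(z)}$ and
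$$|J(z)|=\dim\Delta_{v,z}\le\operatorname{rk}z.$$
It follows that
$$z=y_{J(z)}\quad\text{whenever }F_{J(z)}\text{ is toric}.\tag{6}$$

We show by induction on $j=|J|$ that $F_J$ is toric. This holds for $j\le2$ by $(\ast)$. Let $j\ge3$, and label $J=\{1,\dots,j\}$. By induction and (6), the elements of rank $j-1$ in $F_J$ are exactly the $j$ elements $y_{J\setminus\{i\}}$.

Let $z\in F_J$ have rank $j$. By induction and (6), $J(z)=J$. So $\Delta_{v,z}$ has dimension $j$, and $z$ has at least $j$ neighbours in it. These neighbours have rank $j-1$. They are therefore exactly the $y_{J\setminus\{i\}}$, and the vectors from $z$ to them are linearly independent.

For $i\ne i'$, let $\Pi_{ii'}$ be the plane through
$$y_{J\setminus\{i\}},\qquad y_{J\setminus\{i'\}},\qquad y_{J\setminus\{i,i'\}}.$$
These three points are not collinear, because they lie on a sphere. The interval $[y_{J\setminus\{i,i'\}},z]$ has length two and contains all three. Its polytope has dimension at most two, so $z\in\Pi_{ii'}$. The linear independence above now gives
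$$\Pi_{12}\cap\Pi_{13}\cap\Pi_{23}=\{z\}.$$
The left side does not depend on $z$. So $F_J$ has only one element of rank $j$, and it is toric by (F2). This completes the induction.

In particular, $\Delta$ is toric. By (6), the maps $J\mapsto y_J$ and $z\mapsto J(z)$ are mutually inverse, and both preserve order. Hence $[v,w]$ is Boolean.

**Step 4: condition 3 implies conditions 1 and 2.** Condition 2 is immediate. Each element of the Boolean lattice of rank $n$ lies in exactly $n$ cover relations, and each vertex of $\Delta$ has at least $n$ edges. By (F1), $\Delta$ is simple and has the graph of the $n$-cube. A simple polytope is determined by its graph [Ka], so $\Delta$ is a cube. ∎

**Scope.** Fact (F1) holds for all finite Coxeter groups [CDM]. Together with the height function argument, it yields Lemma 3.1 for $\Delta$ without geometry. So Theorem 2 holds for all finite Coxeter groups. The proof of inequality (1) uses the flag variety, and we do not claim it for $H_3$, $H_4$ or infinite Coxeter groups.
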